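\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Cov}{Cov}

\title{Random Volumes in Polytopes with a Given Number of Facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many uniform random points does it take for their convex hull to fill most of a $d$-dimensional polytope with $m$ facets? Frieze, Pegden and Tkocz showed that $C^dm$ are enough when the polytope is simplicial. We remove this hypothesis: for $m=e^{o(d)}$, every polytope is filled by $(C\log(em/d))^{d/2}$ points, and the exponent $d/2$ is best possible. In particular, exponentially many points suffice for all polytopes with $m$ facets exactly when $m=O(d)$. In the simplicial case we find the optimal constant, confirming the conjectured threshold $e^{\gamma d}$ for the simplex. We also construct polytopes with polynomially many facets that have no sharp threshold.
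\end{abstract}

\section{Introduction}

Let $K\subseteq\R^d$ be a convex body, let $Q_N$ be the convex hull of $N$ independent uniform points of $K$, and put
\[
V_N(K)=\frac{\E\Vol(Q_N)}{\Vol(K)}.
\]
The problem is to determine how fast $N$ must grow with $d$ for $V_N(K)$ to be close to $1$.

For the cube, Dyer, F\"uredi and McDiarmid \cite{DFM} found a sharp threshold at $N=\lambda^d$, where $\lambda\approx2.14$. For the Euclidean ball, Pivovarov \cite{Piv} located the threshold at $d^{(1+o(1))d/2}$. Ellipsoids minimize $V_N$ by a theorem of Groemer \cite{Gro}, so this many points suffice for every body; see \cite{CTV,GT} for more general measures. For polytopes there is the following result, in which $\gamma=0.577\ldots$ is Euler's constant.

\begin{theorem}[Frieze, Pegden, Tkocz \cite{FPT}]\label{t.fpt}
There are universal constants $c_0,C_0>0$ such that, for large $d$, every simplicial $d$-polytope $P$ with $m$ facets has $V_N(P)\ge1-e^{-c_0\sqrt d}$ when $N>C_0^dm$. If $P$ is a simplex, $\e>0$ is fixed and $N<e^{(\gamma-\e)d}$, then $V_N(P)\to0$.
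\end{theorem}

They obtain $C_0=300$ and conjecture that $e^{\gamma d}$ is the threshold for the simplex. Their argument cuts $P$ into simplices, which cannot give an exponential bound for general polytopes with few facets: by Hadamard's inequality, the cube already needs $(cd)^{d/2}$ simplices.

Later work has centered on the Cram\'er transform $L$ of the uniform measure on $K$, defined in Section \ref{s.cramer}. Brazitikos, Giannopoulos and Pafis \cite{BGP} showed that the threshold is governed by the distribution of $L$ at a random point of $K$. Pafis \cite{Paf} proved that covering a point $x$ takes $e^{L(x)}$ samples, up to a factor polynomial in $d$. We are not aware of any bound in terms of the number of facets, valid for all polytopes, that improves on the bound from the ball. Our main result is such a bound. For $m\ge d+1$ we write
\[
\ell=\ell(m,d)=\min\{d,\ \log(em/d)\},
\]
so that $1\le\ell\le d$.

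\begin{theorem}\label{t.upper}
There is a universal constant $C$ with the following property. Let $P$ be any $d$-polytope with at most $m$ facets, and let $e^{-d}\le\e<1$. If
\[
N\ge(C\ell)^{d/2}\,\e^{-\ell/2},
\]
then $V_N(P)\ge1-\e$.
\end{theorem}

Taking $\e=e^{-d/\ell}$, we see that $(Ce\ell)^{d/2}$ points miss on average at most a fraction $e^{-d/\ell}$ of $P$, which is $o(1)$ whenever $m=e^{o(d)}$. If $m\le Ad$, then exponentially many points, with a base depending only on $A$, miss at most a fraction $e^{-d}$. At the other end, $\ell=d$, we recover the exponent of the ball.

The next result shows that Theorem \ref{t.upper} is nearly optimal, even if the points may be placed by hand.

\begin{theorem}\label{t.lower}
There are universal constants $c,\ell_0>0$ such that, whenever $\ell(m,d)\ge\ell_0$, some $d$-polytope $P$ with at most $m$ facets has the following property. The convex hull of any
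\[
N\le\Big(\frac{c\,\ell}{\log\log\ell}\Big)^{d/2}
\]
points of $P$ has volume at most $(\log\ell)^{-d/\ell}\Vol(P)$.
\end{theorem}

\begin{remark}
Suppose that $m/d\to\infty$, and fix $\delta>0$. Theorem \ref{t.upper} with $\e=\max\{e^{-d},C\ell^{-\delta}\}$ shows that $\ell^{(1+\delta)d/2}$ points give $V_N\to1$ for all polytopes with at most $m$ facets. Theorem \ref{t.lower} shows that $\ell^{(1-\delta)d/2}$ points give $V_N\to0$ for some of them. So the worst-case threshold is
\[
N=\ell^{(1+o(1))d/2},
\]
and exponentially many points suffice for the whole class if and only if $m=O(d)$. The two theorems still differ by a factor $(C'\log\log\ell)^{d/2}$, which we have not been able to remove.
\end{remark}

For simplicial polytopes we make Theorem \ref{t.fpt} sharp. Let $\Phi$ denote the standard normal distribution function.

\begin{theorem}\label{t.simplex}
Let $d\to\infty$, with $s\in\R$ and $\e>0$ fixed.
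\begin{enumerate}
\item[(i)] If $\Delta$ is a $d$-simplex and $\log N=\gamma d+(s+o(1))\sqrt{(\pi^2/6-1)d}$, then $V_N(\Delta)\to\Phi(s)$.
\item[(ii)] If $P$ is simplicial with $m$ facets and $N\ge m\,e^{(\gamma+\e)d}$, then $V_N(P)\ge1-e^{-c_\e d}$ for large $d$, where $c_\e>0$ depends only on $\e$.
\item[(iii)] If $P$ is the cross-polytope, so that $m=2^d$, and $N\le m\,e^{(\gamma-\e)d}$, then $V_N(P)\to0$.
\end{enumerate}
\end{theorem}

Part (i) proves the conjecture of \cite{FPT} and identifies the critical window. We have not found it in the literature, although it takes only a short computation once the comparison in \cite{Paf} is available.

A sequence of bodies has a \emph{sharp threshold} if there are numbers $T_d$ such that, for every $\e>0$, we have $V_N\to0$ when $\log N\le(1-\e)T_d$ and $V_N\to1$ when $\log N\ge(1+\e)T_d$. Whether such a threshold exists in general is the question studied in \cite{BGP}. Pafis \cite{Paf} proved that it does whenever the mean of $L$ is superlinear in $d$. In the remaining, exponential, regime the answer is negative.

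\begin{theorem}\label{t.coarse}
For every $b>30$ there are $\delta,C>0$ such that, for all large $d$, some $d$-polytope $P$ with at most $d^C$ facets satisfies
\[
\delta\le V_N(P)\le1-\delta\qquad\text{for all }30^d\le N\le b^d.
\]
\end{theorem}

Sections \ref{s.upper} to \ref{s.coarse} prove Theorems \ref{t.upper}, \ref{t.lower}, \ref{t.simplex} and \ref{t.coarse}, in that order. Constants are not optimized. We write $B^d$ for the Euclidean unit ball and $\omega_d\le(2\pi e/d)^{d/2}$ for its volume.

\section{Proof of the upper bound: Theorem \ref{t.upper}}\label{s.upper}

Here is an outline. We have to bound $L(x)$ for most $x\in P$. Seen from a fixed center, most points lie at relative distance about $1/d$ from the boundary, and this alone gives only the bound $d^{d/2}$. We therefore let the center depend on the point. We write
\[
x=tp+(1-t)z,\qquad p,z\in P,
\]
with $t$ of order $1/\ell$ and with $L(p)$ as small as possible.

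The key fact (Lemma \ref{l.binomial}) is that for a random $x$, the codimension of the face containing $z$ is exactly binomial with parameters $d$ and $t$, whatever the polytope. So $p$ is determined by at most about $d/\ell$ of the $m$ facets. There are only $e^{O(d)}$ such sets of facets, and this forces $L(p)=O(d)$ (Lemma \ref{l.center}). Finally, a volume estimate in the dual space shows that passing from $p$ to $x$ typically costs at most $\frac d2\log(1/t)+O(d)$ (Lemma \ref{l.dual}).

\subsection{The Cram\'er transform}\label{s.cramer}

Let $\mu$ be the uniform probability measure on a convex body $K\subseteq\R^d$, and let $X$ have law $\mu$. Set
\[
\Lambda(\theta)=\log\E e^{\ip\theta X},\qquad L(x)=L_K(x)=\sup_{\theta\in\R^d}\{\ip\theta x-\Lambda(\theta)\},\qquad d\mu_\theta(y)=e^{\ip\theta y-\Lambda(\theta)}d\mu(y).
\]
The following facts are standard; see \cite{BE} or \cite[Section 2]{GP}. The function $L$ is affinely invariant, nonnegative and lower semicontinuous. It is smooth and strictly convex on $\inte K$ and infinite elsewhere. The map $\nabla L:\inte K\to\R^d$ is a diffeomorphism. If $\theta=\nabla L(x)$, then $\theta$ attains the supremum defining $L(x)$, and $\mu_\theta$ has mean $x$ and covariance $(\nabla^2L(x))^{-1}$.

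We also use some basic properties of log-concave distributions \cite{LV}. Their marginals are log-concave. A log-concave real random variable has log-concave distribution and tail functions, and it lies on either side of its mean with probability at least $1/e$ (Gr\"unbaum's inequality). Its density at the mean is within universal factors of the reciprocal of its standard deviation. The one deep result that we need is the solution of the slicing problem.

\begin{theorem}[Klartag, Lehec \cite{KL}]\label{t.slicing}
There is a universal constant $C_1$ such that every log-concave probability density $g$ on $\R^d$ satisfies $\|g\|_\infty^2\det\Cov(g)\le C_1^d$.
\end{theorem}

The next two lemmas are essentially known. We include their short proofs.

\begin{lemma}\label{l.basic}
Let $x\in\inte K$.
\begin{enumerate}
\item[(a)] If $A\subseteq K$ is a convex body, then $L_K\le L_A+\log(1/\mu(A))$. In particular, $L_K\le\log(1/\mu(A))$ at the centroid of $A$.
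\item[(b)] $\ip{\nabla L(x)}{y-x}\le d$ for every $y\in K$.
\item[(c)] If $\Vol(K)=1$, then $e^{2L(x)}\le C_1^d\det\nabla^2L(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\Lambda_K\ge\Lambda_A+\log\mu(A)$, and that $L_A$ vanishes at the centroid of $A$ by Jensen's inequality. Now let $\theta=\nabla L(x)$. The function
\[
r\mapsto\int_{y+r(K-y)}e^{\ip\theta{w-y}}dw=r^d\int_Ke^{r\ip\theta{w-y}}dw
\]
is increasing on $(0,1]$. Its logarithmic derivative at $r=1$ is $d+\ip\theta{x-y}$, which gives (b). For (c), apply Theorem \ref{t.slicing} to $\mu_\theta$, whose density at $x$ is $e^{L(x)}$.
\end{proof}

The upper bound below goes back to \cite{DFM}. A lower bound with a better polynomial factor follows from \cite{Paf}.

\begin{lemma}\label{l.sampling}
For every convex body $K$, every $N\ge1$ and every $s>0$,
\[
\Pp\big(L(X)\le\log N-3\log d-6\big)-16^{-d}\ \le\ V_N(K)\ \le\ \Pp\big(L(X)\le\log N+s\big)+e^{-s}.
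\]
\end{lemma}

\begin{proof}
By Fubini's theorem, $V_N(K)=\int\Pp(x\in Q_N)\,d\mu(x)$. For $x\in\inte K$, let $\xi(x)$ be the infimum of $\mu(H)$ over closed half-spaces $H$ with $x\in\partial H$. If $x\in Q_N$, every such half-space contains a sample point. Together with Chernoff's bound, this gives $\Pp(x\in Q_N)\le N\xi(x)\le Ne^{-L(x)}$, and the upper bound follows.

We claim that $\xi(x)\ge e^{-L(x)}/(11d)$. Let $H=\{y:\ip u{y-x}\ge0\}$. If $H$ contains the centroid of $K$, then $\mu(H)\ge1/e$. Otherwise there is a positive multiple $\theta$ of $u$ such that $Z=\ip\theta{Y-x}$ has mean zero when $Y\sim\mu_\theta$. Lemma \ref{l.basic}(b), applied at the mean of $\mu_\theta$, gives $Z\le d$. The distribution function $F$ of $Z$ is log-concave, with $F(d)=1$ and $1/e\le F(0)\le1-1/e$. Hence $F(1)\ge F(0)^{1-1/d}$, and
\[
F(1)-F(0)\ge\frac{F(0)\log(1/F(0))}{d}\ge\frac1{4d}.
\]
The claim follows, since
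\[
\mu(H)=e^{\Lambda(\theta)-\ip\theta x}\,\E\big[e^{-Z}\mathbf 1_{Z\ge0}\big]\ge e^{-L(x)-1}\big(F(1)-F(0)\big).
\]

Hayakawa, Lyons and Oberhauser \cite{HLO} proved, for any distribution on $\R^d$, that the least $n$ with $\Pp(x\in Q_n)\ge\frac12$ is at most $(3d+1)/\xi(x)$. Here this is at most $44d^2e^{L(x)}$. If $N\ge e^6d^3e^{L(x)}$, the sample contains $4d$ disjoint batches of $n$ points, and so $\Pp(x\notin Q_N)\le16^{-d}$.
\end{proof}

\subsection{Choosing a center for each point}

For the rest of this section, $K=P$ has volume $1$ and
\[
P=\{x:s_i(x)\ge0,\ i=1,\dots,m\},
\]
where the $s_i$ are nonconstant affine functions, with repetitions allowed.

Fix $0<t<1$. For $x\in\inte P$, let $p=p_t(x)$ be the minimizer of $L$ subject to
\begin{equation}\label{e.constraints}
s_i(p)\le s_i(x)/t,\qquad i=1,\dots,m.
\end{equation}
Since $x$ itself is feasible, the minimizer exists, is unique, and lies in $\inte P$. Define $z$ by $x=tp+(1-t)z$. Then \eqref{e.constraints} says exactly that $z\in P$, and the $i$th constraint is tight exactly when $s_i(z)=0$. Let $G$ be the face of $P$, possibly $P$ itself, whose relative interior contains $z$, and put $\kappa_t(x)=d-\dim G$.

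The optimality condition for this convex program, which is both necessary and sufficient, is
\begin{equation}\label{e.kkt}
\nabla L(p)\in N_G:=\operatorname{cone}\{-\nabla s_i:\ s_i=0\text{ on }G\}.
\end{equation}
Here $N_G$ is the normal cone of $G$. Its span is the orthogonal complement of the direction space of $G$.

The next lemma comes from a curved version of the mixed subdivisions used to compute mixed volumes \cite{Bet,HS}, applied to the identity $P=tP+(1-t)P$.

\begin{lemma}\label{l.binomial}
The random variable $\kappa_t(X)$ has the binomial distribution with parameters $d$ and $t$.
\end{lemma}

\begin{proof}
For a face $G$ of codimension $j$, let $\Gamma_G=\{p\in\inte P:\nabla L(p)\in N_G\}$. This set is $\sigma$-compact and does not depend on $t$. Since \eqref{e.kkt} characterizes the minimizer, the set of $x\in\inte P$ that give rise to the face $G$ is exactly
\[
t\,\Gamma_G+(1-t)\relint G.
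\]
Let $\Pi$ be the orthogonal projection onto the span of $N_G$. For distinct $p,p'\in\Gamma_G$, strict convexity gives $\ip{\nabla L(p)-\nabla L(p')}{p-p'}>0$. The first vector in this product lies in the span of $N_G$, so $\Pi p\ne\Pi p'$. Thus $\Pi$ is injective on $\Gamma_G$, and each fiber of $\Pi$ that meets the displayed set meets it in a translate of $(1-t)\relint G$. By Fubini's theorem, the set has volume
\[
t^j(1-t)^{d-j}\,\Vol_j(\Pi\Gamma_G)\Vol_{d-j}(G),
\]
where $\Vol_0$ of a point is $1$.

Summing over faces, we get $\Pp(\kappa_t(X)=j)=b_jt^j(1-t)^{d-j}$, with $b_j$ independent of $t$. These probabilities sum to $1$ for every $t$. Setting $u=t/(1-t)$ gives $\sum_jb_ju^j=(1+u)^d$ for all $u>0$, so $b_j=\binom dj$.
\end{proof}

\subsection{The center is usually deep}

For $I\subseteq\{1,\dots,m\}$, an \emph{$I$-cell} is a set of the form
\[
\{y\in P:\ 2^{j_i}\le s_i(y)<2^{j_i+1}\text{ for all }i\in I\},\qquad (j_i)\in\mathbb Z^I.
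\]
These sets are convex, and they partition $P$ up to a null set.

\begin{lemma}\label{l.cells}
The $I$-cells $A$ satisfy $\sum_A\sqrt{\mu(A)}\le9^{|I|}$.
\end{lemma}

\begin{proof}
We add the indices of $I$ one at a time. It suffices to show that if $Y$ is uniform on a convex subset of $P$ of positive volume, and $w_j=\Pp(2^j\le s_i(Y)<2^{j+1})$, then $\sum_j\sqrt{w_j}\le9$.

Let $a=\E s_i(Y)$. The function $u\mapsto\Pp(s_i(Y)\ge ua)$ is log-concave, equals $1$ at $u=0$, and is at least $1/e$ at $u=1$. So $\Pp(s_i(Y)<ua)\le1-e^{-u}\le u$ for $0\le u\le1$. Markov's inequality gives $\Pp(s_i(Y)\ge ua)\le1/u$. If $2^{j_0}\le a<2^{j_0+1}$, it follows that $w_j\le2\cdot2^{-|j-j_0|}$. Therefore $\sum_j\sqrt{w_j}\le\sqrt2\,(3+2\sqrt2)<9$.
\end{proof}

\begin{lemma}\label{l.center}
For $0<t\le\frac12$, any integer $0\le k<d$ and any $\tau\ge0$,
\[
\Pp\big(L(p_t(X))>\tau\big)\le\binom d{k+1}t^{k+1}+\binom mk9^ke^{-\tau/2}.
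\]
\end{lemma}

\begin{proof}
By Lemma \ref{l.binomial}, the first term bounds $\Pp(\kappa_t(X)>k)$. By Lemma \ref{l.cells}, for a fixed $I$ of size $k$, the $I$-cells of measure less than $e^{-\tau}$ have total measure at most $9^ke^{-\tau/2}$. So the second term bounds the probability that $X$ lies in such a cell for some $I$ of size $k$.

Suppose that $x\in\inte P$ avoids both events, and let $p=p_t(x)$. By Carath\'eodory's theorem for cones, at most $k$ of the generators in \eqref{e.kkt} are needed to express $\nabla L(p)$. Hence there is a set $I$ of size $k$ such that $p$ still minimizes $L$ when only the constraints \eqref{e.constraints} with $i\in I$ are imposed. Let $A$ be the $I$-cell containing $x$, and let $y$ be its centroid. Then $s_i(y)\le2s_i(x)\le s_i(x)/t$ for all $i\in I$. By Lemma \ref{l.basic}(a),
\[
L(p)\le L(y)\le\log(1/\mu(A))\le\tau.\qedhere
\]
\end{proof}

\subsection{From the center to the point}

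The following estimate holds in any convex body of volume $1$. Obtaining the exponent $d/2$ by pairing regions of a body with regions in the dual space is an idea from polytope approximation; see Arya, da Fonseca and Mount \cite{AFM}. Theorem \ref{t.slicing} is used for a similar change of variables in \cite{GP}.

\begin{lemma}\label{l.dual}
Let $0<t<1$ and $\tau\ge0$. Let $S$ be the set of points $tp+(1-t)z$ with $L(p)\le\tau$ and $z\in P$. Then, with $C_2=2\pi e^2C_1$,
\[
\int_Se^{2L(x)}\,dx\le(C_2/t)^d\,e^{2\tau}.
\]
\end{lemma}

\begin{proof}
Note that $S$ is a compact subset of $\inte P$. Let $h(\eta)=\max_{y\in P}\ip\eta y$. Take $x=tp+(1-t)z\in S$, and put $\theta=\nabla L(x)$ and $\eta=t\theta$. By Lemma \ref{l.basic}(b),
\[
d\ge h(\theta)-\ip\theta x\ge t\big(h(\theta)-\ip\theta p\big)=h(\eta)-\ip\eta p.
\]
Since $\Lambda(\eta)\ge\ip\eta p-L(p)$, we conclude that
\[
t\,\nabla L(S)\subseteq W:=\{\eta:\ \Lambda(\eta)-h(\eta)\ge-d-\tau\}.
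\]

We now bound the volume of $W$. The midpoint $Y$ of two independent uniform points of $P$ has density $2^d\Vol(M_y)$ at $y$, where $M_y=(P-y)\cap(y-P)$. The function $h(\eta)-\ip\eta y$ is at least the support function $h_{M_y}(\eta)$ of $M_y$, and $\int e^{-2h_{M_y}}=2^{-d}d!\Vol(M_y^\circ)$. Therefore
\begin{align*}
\int_{\R^d}e^{2\Lambda(\eta)-2h(\eta)}d\eta&=\E\int_{\R^d}e^{-2(h(\eta)-\ip\eta Y)}d\eta\\
&\le d!\int_P\Vol(M_y)\Vol(M_y^\circ)\,dy\le d!\,\omega_d^2\le(2\pi)^d.
\end{align*}
Here we used the Blaschke--Santal\'o inequality $\Vol(M)\Vol(M^\circ)\le\omega_d^2$ for origin-symmetric convex bodies. It follows that $\Vol(W)\le(2\pi)^de^{2d+2\tau}$.

Finally, by Lemma \ref{l.basic}(c) and the change of variables $\theta=\nabla L(x)$,
\[
\int_Se^{2L}\le C_1^d\int_S\det\nabla^2L=C_1^d\Vol(\nabla L(S))\le(C_1/t)^d\Vol(W).\qedhere
\]
\end{proof}

\subsection{Covering most of the polytope}

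\begin{proof}[Proof of Theorem \ref{t.upper}]
Set
\[
k=\lceil d/\ell\rceil-1,\qquad t=\frac{\e^{\ell/d}}{4e\ell},\qquad\tau=14d.
\]
Then $0\le k<d/\ell\le k+1\le d$, and so
\[
\binom d{k+1}t^{k+1}\le(e\ell t)^{k+1}=\big(\e^{\ell/d}/4\big)^{k+1}\le\frac\e4.
\]
Next, $\binom mk\le e^{2d}$. This is clear if $k=0$. Otherwise $\ell<d$, so $\ell=\log(em/d)$. As $(em/u)^u$ increases for $0<u\le m$, we then have
\[
\binom mk\le\Big(\frac{em\ell}d\Big)^{d/\ell}=(\ell e^\ell)^{d/\ell}\le e^{2d}.
\]
Thus $\binom mk9^ke^{-\tau/2}\le(9e^{-5})^d\le e^{-d}/4\le\e/4$. By Lemma \ref{l.center}, the point $X$ lies in the set $S$ of Lemma \ref{l.dual} with probability at least $1-\e/2$.

Put $T=\frac d2\log(C_2/t)+16d$. Lemma \ref{l.dual} and Markov's inequality give
\[
\Pp(X\in S,\ L(X)>T)\le e^{-2T}(C_2/t)^de^{28d}=e^{-4d}\le\frac\e4.
\]
Hence $\Pp(L(X)\le T)\ge1-3\e/4$. Since $16^{-d}\le\e/4$, Lemma \ref{l.sampling} gives $V_N(P)\ge1-\e$ as soon as
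\[
N\ge e^6d^3e^T=e^6d^3\,(4e^{33}C_2\,\ell)^{d/2}\,\e^{-\ell/2}.
\]
The factor $e^6d^3$ is absorbed by enlarging the constant.
\end{proof}

\section{Proof of the lower bound: Theorem \ref{t.lower}}\label{s.lower}

The example is a product of polytopes, each filling a constant fraction of a ball. To bound the volume of a convex hull inside it, we cover most of the hull by small balls, as in the argument of Elekes \cite{Ele}. If $x=\sum_jw_jq_j$ is a convex combination, then
\begin{equation}\label{e.elekes}
\min_j|q_j-x|^2\le\sum_jw_j|q_j-x|^2=\sum_jw_j|q_j|^2-|x|^2.
\end{equation}
The factors of the product are intersections of random half-spaces, a standard way to approximate the ball (compare \cite{Kur}).

\begin{lemma}\label{l.block}
For all large $k$ there is a polytope $R_k\subseteq B^k$ with at most $(\log k)^k$ facets and with $\Vol(R_k)\ge\omega_k/250$.
\end{lemma}

\begin{proof}
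Let $\alpha=(10\log k)^{-1/2}$ and $h=\sqrt{1-\alpha^2}$. If $a$ is a uniform unit vector and $|y|=\rho>h$, then
\[
v(\rho):=\Pp(\ip ay>h)=c_k\int_0^{\beta}\frac{u^{k-2}}{\sqrt{1-u^2}}\,du,\qquad\beta=\sqrt{1-h^2/\rho^2},
\]
where $c_k$ is a normalizing constant. In particular, $v(\rho)/\beta^{k-1}$ increases with $\rho$. Now fix $\rho=\sqrt{1+1/k}$. For large $k$,
\[
\frac{v(\rho)}{v(1)}\ge\left(\frac{1+10(\log k)/k}{1+1/k}\right)^{(k-1)/2}\ge k^4.
\]
The cap defining $v(1)$ contains all unit vectors within distance $\alpha$ of its center. The sphere has an $\alpha$-net of size at most $(3/\alpha)^k$, so $v(1)\ge(\alpha/3)^k\ge(\log k)^{-k}$.

Take $n=\lfloor1/(2v(1))\rfloor\le(\log k)^k$ independent uniform unit vectors $a_i$, and let
\[
R=\{y:\ip{a_i}y\le h\text{ for all }i\}.
\]
Each point of $B^k$ lies in $R$ with probability at least $1/2$. So $\Vol(R\cap B^k)\ge\omega_k/4$ with probability at least $1/3$.

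Each point of norm $\rho$ lies in $R$ with probability at most $e^{-nv(\rho)}\le e^{-k^4/4}$. With probability $1-o(1)$, therefore, $R$ misses a fixed $(1/k)$-net of the sphere of radius $\rho$, which we may take of size at most $(5k)^k$. In that case every $y$ with $|y|=\rho$ has $\ip{a_i}y>h-1/k$ for some $i$, and so $(1+3/k)y\notin R$. Since $R$ is convex and contains the origin, this gives $R\subseteq(1+4/k)B^k$.

Choose an outcome with both properties, and put $R_k=(1+4/k)^{-1}R$. Its volume is at least $e^{-4}\omega_k/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lower}]
Let $k=\lfloor\ell/(4\log\log\ell)\rfloor$, which is large when $\ell_0$ is, and let $r=\lfloor d/k\rfloor$. Write $d=k_1+\dots+k_r$ with $k\le k_j\le2k$, and set $P=R_{k_1}\times\dots\times R_{k_r}$. The number of facets is at most
\[
r(\log2k)^{2k}\le de^{\ell/2}\le de^{\ell-1}\le m.
\]
An inscribed cube shows that $\omega_n\ge2^nn^{-n/2}$, so $\Vol(P)\ge(2k)^{-d/2}$.

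If $U$ is uniform in $B^n$ with $n\ge k$, then $\Pp(1-|U|^2\ge u)\le e^{-ku/2}$, and hence $\E e^{k(1-|U|^2)/4}\le2$. For a uniform point of $R_n$, the same expectation is at most $500$. By independence of the factors, a uniform point $X$ of $P$ satisfies
\[
\Pp\big(r-|X|^2>32r/k\big)\le(500e^{-8})^r\le e^{-r}.
\]

Let $Q$ be the convex hull of $q_1,\dots,q_N\in P$, so that $|q_j|^2\le r$ for all $j$. By \eqref{e.elekes}, every $x\in Q$ with $r-|x|^2\le32r/k$ lies within distance $\sqrt{32d}/k$ of some $q_j$. A ball of that radius has volume at most $(64\pi e/k^2)^{d/2}$. Consequently,
\[
\frac{\Vol(Q)}{\Vol(P)}\le e^{-r}+N\Big(\frac{128\pi e}k\Big)^{d/2}.
\]
If $c$ is small enough, the last term is at most $e^{-d}\le e^{-r}$. Since $r\ge d/(2k)\ge2(d/\ell)\log\log\ell$, the ratio is at most $2(\log\ell)^{-2d/\ell}\le(\log\ell)^{-d/\ell}$.
\end{proof}

\section{Proof of the simplicial threshold: Theorem \ref{t.simplex}}\label{s.simplex}

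Let $n=d+1$, and describe points of the simplex $\Delta$ by their barycentric coordinates. Let $E_1,\dots,E_n$ be independent mean-one exponentials with average $\bar E$. As in \cite{FPT}, we use the fact that $X=(E_i/(n\bar E))_{i\le n}$ is uniform in $\Delta$. The lower bound in the next lemma is essentially the one proved there.

\begin{lemma}\label{l.simplex}
Uniformly over $x\in\inte\Delta$, we have $L_\Delta(x)=-\sum_{i=1}^n\log(nx_i)+O(\log n)$.
\end{lemma}

\begin{proof}
The value $L_\Delta(x)$ is the supremum over $\beta\in\R^n$ of
\[
\Psi(\beta)=-\ip\beta x-\log\E e^{-\ip\beta X}.
\]
Adding a constant to all the $\beta_i$ does not change $\Psi$. We may therefore restrict to vectors with $\beta_i>0$ and $\sum_i1/\beta_i=1$. Let $g$ be the density of $\sum_iE_i/\beta_i$. The convolution formula gives
\[
g(1)=\frac{\beta_1\cdots\beta_n}{d!}\,\E e^{-\ip\beta X}.
\]
This density is log-concave, with mean $1$ and variance $\sum_i\beta_i^{-2}\in[1/n,1]$. Hence $\log g(1)=O(\log n)$, uniformly in $\beta$, and
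\[
\Psi(\beta)=\sum_i(\log\beta_i-\beta_ix_i)-\log d!+O(\log n).
\]
The sum is maximized at $\beta_i=1/x_i$, which satisfies our restriction. Stirling's formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.simplex}]
(i) Let $\psi(u)=u-1-\log u\ge0$. Lemma \ref{l.simplex} gives
\begin{equation}\label{e.clt}
L_\Delta(X)=\sum_{i=1}^n\psi(E_i)-n\psi(\bar E)+O(\log n).
\end{equation}
We have $\E\log E_1=-\gamma$, $\operatorname{Var}(\log E_1)=\pi^2/6$ and $\Cov(E_1,\log E_1)=1$. So $\psi(E_1)$ has mean $\gamma$ and variance $\pi^2/6-1$. The term $n\psi(\bar E)$ is bounded in probability, because $\psi$ vanishes to second order at $1$. By the central limit theorem, $(L_\Delta(X)-\gamma d)/\sqrt{(\pi^2/6-1)d}$ converges in law to a standard normal variable. Now apply Lemma \ref{l.sampling}, with the parameter in its upper bound equal to $\log d$.

\medskip
(ii) Join an interior point of $P$ to the facets, cutting $P$ into simplices $\Delta_1,\dots,\Delta_m$. Let $X$ be uniform in $P$, and let $\Delta_J$ be the simplex containing it. Lemma \ref{l.basic}(a) gives
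\[
L_P(X)\le L_{\Delta_J}(X)+\log(1/\mu(\Delta_J)).
\]
The second term exceeds $\log m+\e d/4$ with probability at most $e^{-\e d/4}$. Given $J$, the point $X$ is uniform in $\Delta_J$. Since $\E e^{\psi(E_1)/2}<\infty$, equation \eqref{e.clt} and Chernoff's bound show that the first term exceeds $(\gamma+\e/4)d$ with exponentially small probability. Lemma \ref{l.sampling} completes the proof.

\medskip
(iii) Let $P$ be the unit ball of $\|\cdot\|_1$, and let $x\in P$ have positive coordinates. Put $T=d^{3/2}$, $\beta_i=\min\{1/x_i,T\}$ and $\theta_i=T-\beta_i$. On $P$ we have $1\le e^{T(1-\|y\|_1)}$. Inserting this factor and integrating over all of $\R^d$, we get
\[
e^{\Lambda(\theta)}\le\frac{d!\,e^T}{2^d}\prod_{i=1}^d\Big(\frac1{\beta_i}+\frac1{2T-\beta_i}\Big)\le\frac{d!\,e^T}{2^d}\prod_{i=1}^d\Big(x_i+\frac2T\Big).
\]
Also $\ip\theta x\ge T\|x\|_1-d$. By Stirling's formula and symmetry, almost every $x\in P$ satisfies
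\[
L_P(x)\ge d\log2-\sum_{i=1}^d\log\big(d|x_i|+2/\sqrt d\,\big)-T(1-\|x\|_1)-O(\log d).
\]
For $X$ uniform in $P$, the vector $(|X_i|)_{i\le d}$ is distributed as $(E_i/(n\bar E))_{i\le d}$. So $\E[T(1-\|X\|_1)]\le\sqrt d$. For any fixed $\zeta>0$, with probability tending to $1$ we have $d|X_i|+2/\sqrt d\le(1+\zeta)E_i+\zeta$ for all $i$. Moreover $\E\log((1+\zeta)E_1+\zeta)\to-\gamma$ as $\zeta\to0$. The law of large numbers now gives $L_P(X)\ge(\log2+\gamma-\e/2)d$ with probability tending to $1$, and Lemma \ref{l.sampling} applies.
\end{proof}

\section{Proof that the threshold can be coarse: Theorem \ref{t.coarse}}\label{s.coarse}

We cut a cube with a polyhedral approximation of a paraboloid, scaled so that a typical point has height of constant order above it. The number of samples needed to cover the point then depends on this height, which is not concentrated.

\begin{proof}[Proof of Theorem \ref{t.coarse}]
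Let $n=d-1$ and $\eta=1/(8\pi eb^2)<1/100$. Let $\phi$ be the piecewise linear interpolation of $u^2$ on $[-1,1]$ with $M$ equal pieces, where $M=M(\eta)$ is chosen so that $u^2\le\phi(u)\le u^2+\eta$. The function $\phi$ is convex and $2$-Lipschitz, with values in $[0,1]$. Partition $\{1,\dots,n\}$ into blocks $D$ with sizes between $k$ and $2k$, where $k=\lceil\eta^{-2}\log n\rceil$. Define
\[
f(x)=\max_D\frac1{|D|}\sum_{j\in D}\phi(x_j),\qquad P=\{(x,y):x\in[-1,1]^n,\ f(x)\le y\le1\}.
\]
Then $f(x)\ge|x|^2/n$ and $\Vol(P)\le2^n$. Since $f$ is a maximum of at most $nM^{2k}$ affine functions, $P$ has at most $d^C$ facets for some $C=C(b)$.

Let $\Omega$ be the set of $x\in(-1,1)^n$ such that
\[
f(x)\le\tfrac13+2\eta,\qquad\frac{|x|^2}n\ge\tfrac13-\eta,\qquad\prod_{j=1}^n(1-|x_j|)\ge e^{-1.05n}.
\]
Consider a uniform point of the cube. By Hoeffding's inequality and a union bound over the blocks, the first condition fails with probability at most $ne^{-2k\eta^2}\le1/n$. The other two fail with probability $o(1)$, by the law of large numbers. So $\Vol(\Omega)\ge2^{n-1}$ for large $d$.

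\medskip
\emph{A part that is covered.} The set $\Omega\times[0.7,0.9]$ has relative volume at least $1/10$ in $P$. Around any of its points $(x,y)$, take the box with half-widths $(1-|x_j|)/10$ in the first $n$ coordinates and $1/10$ in the last. On this box $f\le\frac13+2\eta+\frac15<0.6$, so the box lies in $P$. Its relative volume is at least $\frac15(10e^{1.05})^{-n}\ge\frac15\,29^{-n}$. Lemma \ref{l.basic}(a) gives $L(x,y)\le n\log29+\log5$. By Lemma \ref{l.sampling}, $V_N(P)\ge1/10-16^{-d}$ for $N\ge30^d$ and large $d$.

\medskip
\emph{A part that is missed.} The set $S=\Omega\times[\frac13+2\eta,\frac13+3\eta]$ lies in $P$ and has volume at least $\eta2^{n-1}$. Suppose that $(x,y)\in S$ is a convex combination, with weights $w_j$, of points $(q_j,y_j)\in P$. Then
\[
\sum_jw_j|q_j|^2\le n\sum_jw_jy_j=ny\le|x|^2+4\eta n.
\]
By \eqref{e.elekes}, $x$ lies within distance $\sqrt{4\eta n}$ of some $q_j$. For $N\le b^d$ we therefore have
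\[
\Vol(Q_N\cap S)\le N\omega_n(4\eta n)^{n/2}\le b^d(8\pi e\eta)^{n/2}=b.
\]
For large $d$ this is less than half the volume of $S$, so $V_N(P)\le1-\eta/4$. The theorem follows with $\delta=\eta/4$.
\end{proof}

\end{document}
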